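\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\tK}{\widetilde{K}}

\begin{document}
\title{Fat 4-polytopes from a parabola\\ and fatter 3-spheres from the golden ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eppstein, Kuperberg and Ziegler proved that the fatness
$(f_1+f_2)/(f_0+f_3)$ can exceed $5.048$ for a convex $4$-polytope, and can
grow like $N^{1/12}$ for a strongly regular $3$-sphere with $N$ vertices. We
give short elementary proofs of both results, and raise the exponent to $1/5$.
The polytopes are truncated sums of two polygons. The large facets of the
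spheres come from the translates of one set $\{0,1,\tau,\dots,\tau^{n+1}\}$,
where $\tau$ is the golden ratio.
\end{abstract}

\section{Introduction}

By a theorem of Steinitz \cite{Steinitz}, the $f$-vectors of $3$-polytopes are
described by Euler's equation and two linear inequalities. In particular, the
numbers of vertices and facets determine the number of edges. One dimension
higher, it is not even known whether the two outer face numbers bound the two
inner ones linearly. Eppstein, Kuperberg and Ziegler \cite{EKZ} measured this
by the \emph{fatness}
\[
\phi=\frac{f_1+f_2}{f_0+f_3},
\]
which is less than $3$ for simple and for simplicial polytopes.

Their paper has two main results. The first is a $4$-polytope with
$\phi>5.048$, derived from a compound of $697$ cut $600$-cells in hyperbolic
space. Paffenholz \cite{Paffenholz} then reached $6-\varepsilon$ by a simpler
construction from products of two polygons, and Ziegler \cite{Ziegler} reached
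$9-\varepsilon$, which is still the record.

The second is a family of strongly regular $3$-spheres with $N$ vertices and
fatness $\Omega(N^{1/12})$. Its proof builds a surface from a finite field,
studies the homology of its short loops, takes a random cyclic cover, and uses
a theorem of Vegter and Yap to attach two handlebodies of large genus at
polynomial cost. The only other construction of arbitrarily fat spheres that we
know is Hinman's \cite{Hinman}. His spheres are shellable and dual shellable,
but their fatness grows only like the inverse Ackermann function.

We prove both results from scratch, in the following forms.

\begin{theorem}\label{th:poly}
There are convex $4$-polytopes with fatness arbitrarily close to $6$. In
particular, there are convex $4$-polytopes with fatness greater than $5.048$.
\end{theorem}

\begin{theorem}\label{th:sphere}
For every large $n$ there is a strongly regular cellulation of $S^3$ with
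$f$-vector
\[
\bigl(\Theta(n^5),\,\Theta(n^6),\,\Theta(n^6),\,\Theta(n^5)\bigr).
\]
Thus the fatness of such spheres is unbounded, and with $N$ vertices it can be
$\Omega(N^{1/5})$.
\end{theorem}

The bound in Theorem~\ref{th:poly} is Paffenholz's, and our proof in
Section~\ref{s:poly} is a shortcut through his construction. The construction
for Theorem~\ref{th:sphere}, in Section~\ref{s:spheres}, appears to be new, as
does the exponent. It uses no closed surface of genus greater than one and no
randomness, and its strong regularity comes down to the equation
$\tau^2=\tau+1$.

\section{Conventions}\label{s:conv}

Cells are closed, and we count the empty set as a cell. A CW complex is
\emph{regular} if its cells are embedded, and \emph{strongly regular} if,
moreover, any two cells meet in a cell. We write $f_k$ for the number of
$k$-cells, and call the $3$-cells \emph{facets}.

Suppose that every cell of a regular complex lies in a facet, and that each
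facet has strongly regular boundary. Then the complex is strongly regular as
soon as any two facets meet in a cell. Indeed, if $\alpha$ and $\beta$ are
cells of facets that meet in $\sigma$, then
$\alpha\cap\beta=(\alpha\cap\sigma)\cap(\beta\cap\sigma)$ is an intersection of
two faces of $\sigma$.

We use two textbook facts.
\begin{itemize}
\item[(A)] For all large $X$, the product of the primes in $(X,2X]$ exceeds
$2^{X/2}$. This follows from the prime number theorem, or from Erd\H{o}s's
proof of Bertrand's postulate \cite{Erdos}.
\item[(B)] Attach a $3$-ball to a $3$-manifold $M$ along a disk in the boundary
of each, everything being piecewise linear. The result is homeomorphic to $M$,
by a map that is the identity outside a neighborhood of the ball
\cite[Chap.~3]{RS}.
\end{itemize}

\section{4-Polytopes}\label{s:poly}

We will truncate vertices of the direct sum of two polygons so deeply that most
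edges shrink to their midpoints. Truncations that meet on the edges are due to
Paffenholz and Ziegler \cite{PZ}. The use of a parabola, and of one fixed ratio
for all the cuts, is taken in dual form from \cite{Paffenholz}. The saving here
is that we do not make the cuts meet on the edges of the polygons themselves.
Those edges are too few to affect the limiting fatness, and without them the
recursion and the closing-up step of \cite{Paffenholz} can be replaced by a
geometric progression.

\begin{lemma}\label{l:polygon}
For $n\ge2$ there are a convex polygon $C$, with vertices $v_0,\dots,v_n$ and
with $0$ in its interior, and affine functions $h_1,\dots,h_n$, such that
\[
h_i(0)=-1,\qquad h_i(v_i)=1,\qquad h_i(v_j)<0\quad(j\ne i),
\]
and the corners $C\cap\{h_i\ge0\}$ are pairwise disjoint.
\end{lemma}

\begin{proof}
Let $v_0=(-1,-4)$. For $1\le i\le n$ put $a=6^{i-1}$ and
\[
v_i=(3a,9a^2),\qquad h_i(x,y)=\frac{7ax-y}{6a^2}-1,
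\qquad\text{so that}\qquad
h_i(s,s^2)=\frac{(s-a)(6a-s)}{6a^2}.
\]
Then $h_i(0)=-1$, $h_i(v_i)=1$ and $h_i(v_0)<0$. If $1\le j<i$, then
$v_j=(s,s^2)$ with $s\le a/2$, so $h_i(v_j)\le-\frac{11}{24}$. If $j>i$, then
$s\ge18a$, so $h_i(v_j)\le-34$.

All $n+1$ points are vertices of their convex hull $C$, since $v_i$ alone
maximizes $h_i$ and $v_0$ alone minimizes $x$. The origin is interior because
$-v_0$ is a positive combination of $v_1$ and $v_2$. Finally, for $i<j$ the
function $h_i+3h_j$ is negative at every vertex, so no point of $C$ lies in
both corners.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:poly}]
Let $m=n+1$ and $Q=\conv(C\times0\,\cup\,0\times C)\subset\R^2\times\R^2$. The
boundary of $Q$ is the join of two $m$-cycles. Hence
$f(Q)=(2m,m^2+2m,2m^2,m^2)$, and every vertex figure is a bipyramid with
$f$-vector $(m+2,3m,2m)$. Define
\[
P=\{(z,z')\in Q:\ h_i(z)\le0\ \text{and}\ h_i(z')\le0\ \text{for}\ 1\le i\le n\}.
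\]
Each of these $2n$ inequalities cuts off one vertex of $Q$ and is strict at the
others. On its own it would replace that vertex by a bipyramid, adding
$(m+1,3m,2m,1)$ to the $f$-vector.

Two closed caps cut off by inequalities in the same variable are disjoint, by
Lemma~\ref{l:polygon}. The function $h_i(z)+h_j(z')$ vanishes at $(v_i,0)$ and
$(0,v_j)$ and is negative at all other vertices of $Q$. So the caps at these
two vertices meet only on the edge between them, where they share just the
midpoint. Thus the only interaction between the cuts is that $n^2$ edges shrink
to points, each at the loss of one edge and one vertex. Therefore
\begin{align*}
f(P)&=f(Q)+2n\,(m+1,3m,2m,1)-n^2(1,1,0,0)\\
&=(n^2+6n+2,\ 6n^2+10n+3,\ 6n^2+8n+2,\ n^2+4n+1),
\end{align*}
and $\phi(P)\to6$. For $n=20$ we get $f(P)=(522,2603,2562,481)$ and
$\phi(P)=\frac{5165}{1003}>5.14$.
\end{proof}

\section{3-Spheres}\label{s:spheres}

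The plan is to flip the diagonals of a triangulated torus $n$ times over,
recording each flip by a tetrahedron. This creates many edges and no new
vertices. It also creates many tetrahedra, but we can merge them $n$ at a time,
leaving one facet per vertex. We do this first over the plane, then pass to a
torus, and finally insert the result into $S^3$.

The triangulation is classical. It is a covering of part of the layered
triangulation of a punctured torus bundle, with the punctures filled in; see
Floyd and Hatcher \cite{FH} and Gu\'eritaud \cite{Gueritaud}. Nevo, Santos and
Wilson \cite{NSW} group tetrahedra into long balls for a different purpose.
From \cite{EKZ} we keep two ideas: taking a finite quotient large enough to
stay strongly regular, and closing a fat middle with lean ends. Translates of a
geometric progression also occur there, as the $2$-cells of a surface.

\subsection{A layered triangulation}\label{s:layers}

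Let $\tau=(1+\sqrt5)/2$, so that $\tau^{t+1}=\tau^t+\tau^{t-1}$ for all
$t\in\Z$. Let $L=\Z+\Z\tau$. Inequalities in $L$ refer to real numbers, but we
also picture $a+b\tau$ as the lattice point $(a,b)$ in the plane. By the
recurrence, any two consecutive powers of $\tau$ form a basis of $L$. So the
lines through lattice points in the directions $\tau^{t-1},\tau^t,\tau^{t+1}$
define a triangulation $\Delta_t$ of the plane with vertex set $L$.

Fix $n\ge2$, and let $\T$ be the abstract simplicial complex generated by the
tetrahedra
\[
T(x,t)=x+\{0,\tau^{t-1},\tau^t,\tau^{t+1}\},\qquad x\in L,\quad 1\le t\le n.
\]
The four vertices of $T(x,t)$ are the corners of a parallelogram, and for fixed
$t$ these parallelograms tile the plane. Their diagonals in the direction
$\tau^t-\tau^{t-1}=\tau^{t-2}$ give $\Delta_{t-1}$, and their diagonals in the
direction $\tau^{t+1}$ give $\Delta_t$; see Figure~\ref{f:flip}(a).

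Thus $\T$ is built from $\Delta_0$ in $n$ layers. In layer $t$, each $T(x,t)$
is attached along two triangles of $\Delta_{t-1}$ and exposes two triangles of
$\Delta_t$. There are no further identifications, because every face of
$T(x,t)$ outside the attaching disk contains the edge $\{x,x+\tau^{t+1}\}$.
This edge is in no other tetrahedron of layer $t$, and the ends of any earlier
edge differ by at most $\tau^t$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
\draw (0,0) node[below]{$0$} -- (2,0) node[below]{$\tau^{t-1}$}
 -- (2.7,1.3) node[above]{$\tau^{t+1}$} -- (0.7,1.3) node[above]{$\tau^{t}$} -- cycle;
\draw[dashed] (2,0) -- (0.7,1.3);
\draw[thick] (0,0) -- (2.7,1.3);
\node at (1.2,-1) {(a)};
\begin{scope}[xshift=5cm]
\draw (0,0) node[below]{$1$} -- (0.8,1.3) node[above]{$\tau$}
 -- (1.6,0) node[below]{$\tau^2$} -- (2.4,1.3) node[above]{$\tau^3$}
 -- (3.2,0) node[below]{$\tau^4$} -- (4,1.3) node[above]{$\tau^5$};
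\draw (0,0) -- (3.2,0) (0.8,1.3) -- (4,1.3);
\node at (2,-1) {(b)};
\end{scope}
\end{tikzpicture}
\caption{(a) The tetrahedron $T(0,t)$ replaces the dashed diagonal by the solid
one. (b) For $n=4$, the ball $F_0$ is the cone with apex $0$ over this strip.}
\label{f:flip}
\end{figure}

\subsection{Merging tetrahedra}

For $x\in L$, let $F_x=T(x,1)\cup\dots\cup T(x,n)$. Its vertex set is $x+S$,
where
\[
S=\{0,1,\tau,\tau^2,\dots,\tau^{n+1}\}.
\]
A subset of $S$ spans a simplex of $F_0$ exactly when the exponents occurring
in it differ by at most $2$. The complex $F_x$ is the cone with apex $x$ over a
strip of $n$ triangles, as in Figure~\ref{f:flip}(b), so it is a $3$-ball. Its
interior simplices are its $n$ tetrahedra and the $n-1$ triangles
$x+\{0,\tau^t,\tau^{t+1}\}$ with $1\le t<n$.

\begin{lemma}\label{l:meet}
If $x\ne y$, then $F_x\cap F_y$ is a simplex, possibly empty, in the boundary
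of both balls.
\end{lemma}

\begin{proof}
Say $d=y-x>0$. The common vertices $x+s=y+s'$ correspond to the ways of writing
$d=s-s'$ with $s,s'\in S$. The positive differences are of four kinds:
\[
\tau^a-0=\tau^a,\qquad \tau^a-\tau^{a-2}=\tau^{a-1},\qquad
\tau^a-\tau^{a-1}=\tau^{a-2},
\]
and $\tau^a-\tau^b$ with $b\le a-3$, which lies strictly between $\tau^{a-1}$
and $\tau^a$.

If $d$ is not a power of $\tau$, only the last kind can occur. Then $d$
determines $a$, and hence $b$, so there is at most one common vertex.

If $d=\tau^k$, only the first three kinds can occur, so the common vertices lie
in the set
\[
x+\{\tau^k,\tau^{k+1},\tau^{k+2}\}\;=\;y+\{0,\tau^{k-1},\tau^{k+1}\}.
\]
The left side shows that they span a boundary simplex of $F_x$, and the right
side shows that they span a boundary simplex of $F_y$. As $\T$ is a simplicial
complex, this simplex is $F_x\cap F_y$.
\end{proof}

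We may therefore erase the interior simplices of every $F_x$ and regard $F_x$
as one facet. By Lemma~\ref{l:meet} the resulting complex $\tK$ is strongly
regular.

The group $L$ acts freely on the cells of $\tK$ by translation. There is one
orbit of vertices and one of facets. There are $n+3$ orbits of edges, with
differences $\tau^{-1},\dots,\tau^{n+1}$. Each of $\Delta_0,\dots,\Delta_n$
contributes two orbits of triangles, and $n-1$ of these orbits were erased,
which again leaves $n+3$.

\subsection{A finite quotient}

Although the elements of $S$ grow exponentially, a quotient of $L$ of
polynomial size keeps all their differences apart.

\begin{lemma}\label{l:prime}
For large $n$ there is a prime $p$ with $2(n+3)^5<p\le4(n+3)^5$ such that no
two distinct elements of $S-S$ are congruent modulo $\Lambda=4\Z+p\tau\Z$.
\end{lemma}

\begin{proof}
There are at most $(n+3)^4$ numbers $w=(s_1-s_2)-(s_3-s_4)$ with $s_i\in S$.
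Write each as $a+b\tau$ with $a,b\in\Z$. The coefficient of $\tau$ in an
element of $S$ is a Fibonacci number between $0$ and $2^n$, so
$|b|\le2^{n+1}$. The product of all the nonzero $|b|$ is thus less than
$2^{(n+3)^5}$. By (A), some prime $p$ in the stated range divides none of them.

Now suppose that $w\in\Lambda$. Then $b=0$, so $w$ is an integer divisible by
$4$. The conjugation $\tau\mapsto-1/\tau$ of the ring $L$ fixes $w$ and maps
$S$ into $(-1,1]$. Hence $|w|<4$, and $w=0$.
\end{proof}

The facets $F_x$ and $F_y$ meet only if $y-x\in S-S$. By Lemma~\ref{l:prime},
then, $F_x$ meets at most one of the translates $F_{y+\lambda}$ with
$\lambda\in\Lambda$. Taking $y=x$ shows that each facet embeds in the quotient
$K=\tK/\Lambda$. For general $y$ it shows that two facets of $K$ meet in the
image of a single intersection $F_x\cap F_{y+\lambda}$. So $K$ is strongly
regular, and
\[
f(K)=4p\,(1,\ n+3,\ n+3,\ 1).
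\]
It contains the triangulated tori $\Sigma_0=\Delta_0/\Lambda$ and
$\Sigma_n=\Delta_n/\Lambda$, each with $f$-vector $4p\,(1,3,2)$.

\subsection{Closing the ends}

The torus $\Sigma_0$ is a $4\times p$ grid of squares, all cut by parallel
diagonals, and it is easy to fill in. The torus $\Sigma_n$ is highly twisted
relative to it, but a mirror image of $K$ undoes the twist.

\begin{proof}[Proof of Theorem~\ref{th:sphere}]
The boundary of the product of a square and a $p$-gon is a $3$-sphere made of
two solid tori: a ring $A$ of $p$ cubes, and a ring $B$ of four prisms over the
$p$-gon. They meet in the $4\times p$ grid. Draw the diagonals, so that they
meet in $\Sigma_0$. Each of $A$ and $B$ is now a ring of antiprisms, any two of
which share a base or are disjoint. So each is strongly regular.

Pull $A$ and $B$ apart, take two disjoint copies $K,K'$ of $K$, and join these
four complexes in a row by three collars of triangular prisms:
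\[
Y=A\,\cup\,(\Sigma_0\times I)\,\cup\,K\,\cup\,(\Sigma_n\times I)\,\cup\,K'
\,\cup\,(\Sigma_0\times I)\,\cup\,B.
\]
Here $I$ is an interval, and every gluing map is the identity of $\Sigma_0$ or
of $\Sigma_n$.

\emph{$Y$ is a sphere.} By Section~\ref{s:layers}, the space
$M=(\Sigma_0\times I)\cup K$ arises from a thickened torus by attaching
tetrahedra one at a time, each along a disk in the current upper boundary. The
disks are embedded because the facets are. The last upper boundary is
$\Sigma_n$. By (B), there is a homeomorphism $M\to\Sigma_0\times I$ that is the
identity on the lower boundary. Use this same map on both copies of $M$, and
extend it as a product over the middle collar. This identifies the part of $Y$
between $A$ and $B$ with $\Sigma_0\times[0,3]$, by the identity at both ends.
So $Y$ is the sphere $A\cup B$ with the torus $\Sigma_0$ thickened.

\emph{$Y$ is strongly regular.} Each collar is strongly regular, and so is each
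of $A,K,K',B$. Every cell of $Y$ meets each of these four complexes in a single
cell. Two cells that do not lie in a common collar can meet only within one of
the four, so they meet in a cell.

\emph{$Y$ is fat.} We have $f(A)=(4p,12p,9p,p)$ and $f(B)=(4p,12p,8p+4,4)$, and
each collar adds $4p\,(0,1,3,2)$. Together with the two copies of $K$ this
gives
\[
f(Y)=\bigl(16p,\ (8n+60)p,\ (8n+77)p+4,\ 33p+4\bigr).
\]
Since $p=\Theta(n^5)$, this has the stated form. The sphere has $N=16p$
vertices and fatness $\phi(Y)\sim\frac{16}{49}\,n=\Theta(N^{1/5})$.
\end{proof}

\begin{remark}
The bound holds for every large number $N$ of vertices. Take the largest $n$
with $64(n+3)^5\le N$. Add the missing vertices to $Y$ by stellar subdivisions,
first of a triangular prism and then of tetrahedra. These preserve strong
regularity and add only $O(N)$ cells. The best possible exponent therefore lies
between $1/5$ and the upper bound $2/3$ of \cite{EKZ}.
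\end{remark}

\end{document}
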